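\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{An Improved Sunflower Bound for Subspaces Meeting in a Point, with the Sharp Order in Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be a prime power and let $k\ge4$. Denote by $m_q(k)$ the largest size of a family of $k$-dimensional subspaces over $\Fq$ in which any two members meet in exactly one point, but no point lies in all members. The best known upper bound for fixed $k$ is $O(q^{2k-2-1/6})$, whereas a conjecture attributed to Deza predicts the order $q^k$. We prove that
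\[
 m_q(k)\le C_k\,q^{2k-4},
\]
where $C_k$ depends only on $k$. In particular, $m_q(4)=\Theta(q^4)$, as predicted. For families arising from linear rank-metric codes over large fields, we lower the bound to $q^{\fl{3k/2}-2}$, which is attained when $k=4$ and $k=5$.

\vskip 0.1in \noindent
\textbf{Keywords}: sunflower bound, equidistant subspace codes, vector space, constant rank, second fundamental form.
\\[7pt]
{\sl MSC:}\ \ 05D05, 51E20, 14G15
\end{abstract}

\section{Introduction}

A family of sets is a \emph{sunflower} if all pairs of distinct members have the same intersection. A classical theorem of Deza~\cite{Deza} says that a family of more than $k^2-k+1$ sets of size $k$ is a sunflower as soon as all its pairwise intersections have the same size. Projective planes show that the bound is sharp for infinitely many $k$.

The corresponding problem for vector spaces arises in the theory of subspace codes~\cite{ER,GR}. Let $V$ be a finite-dimensional vector space over $\Fq$. A \emph{point} is a one-dimensional subspace, and $[k]=(q^k-1)/(q-1)$ is the number of points in a $k$-dimensional space. In this paper, a family of $k$-dimensional subspaces of $V$ is called \emph{equidistant} if any two distinct members meet in exactly one point. Such a family is a sunflower if and only if some point lies in all its members. Let $m_q(k)$ be the largest size of an equidistant family that is not a sunflower, with no restriction on $\dim V$. Etzion and Raviv gave the following estimates. The upper one is known as the \emph{sunflower bound}.

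\begin{theorem}[\cite{ER}]\label{thm:ER}
For $k\ge2$, we have $[k+1]\le m_q(k)\le [k]^2-[k]+1$.
\end{theorem}

The lower bound is given by the \emph{Pl\"ucker family}, which consists of the subspaces $v\wedge\Fq^{k+1}$ of $\bigwedge^2\Fq^{k+1}$ with $v\ne0$. A conjecture attributed to Deza \cite[Conjecture~1]{ER} predicts that this family is largest possible. The exact statement fails for $(q,k)=(2,3)$~\cite{ER}, so the natural question for fixed $k$ is whether $m_q(k)$ has order $q^k$.

For $k=3$, the large equidistant families were classified by Beutelspacher, Eisfeld and M\"uller~\cite{BEM}. For general $k$, Bartoli, Riet, Storme and Vandendriessche~\cite{BRSV} improved the lower-order terms of the sunflower bound. Later, Blokhuis, De Boeck and D'haeseleer reduced its exponent by $1/6$.

\begin{theorem}[\cite{BDD}]\label{thm:BDD}
For $k\ge4$ and $q\ge9$, we have
\[
 m_q(k)\le\left(2q^{-1/6}+4q^{-1/3}-5q^{-1/2}\right)[k]^2 .
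\]
\end{theorem}

These results place $m_q(4)$ between the orders $q^4$ and $q^{35/6}$. Our main theorem closes this gap, and it improves Theorem~\ref{thm:BDD} by a factor of order $q^{11/6}$ for every $k\ge4$.

\begin{theorem}\label{thm:main}
For every $k\ge4$ there is a constant $C_k$ such that, for all prime powers $q$,
\[
 m_q(k)\le C_k\,q^{2k-4}.
\]
In particular, $m_q(4)=\Theta(q^4)$.
\end{theorem}

The proof goes through a structural result that already applies to much smaller families.

\begin{theorem}\label{thm:structure}
For every $k\ge4$ there is a constant $C'_k$ with the following property. Let $\cF$ be an equidistant family of $k$-dimensional subspaces over $\Fq$ that is not a sunflower. If $|\cF|>C'_k\,q^{\fl{3k/2}-2}$, then $\cF$ has at least $|\cF|/C'_k$ members whose pairwise intersections span a subspace of dimension at most $(5k-3)/2$.
\end{theorem}

Let $L$ be a linear space of linear maps $\Fq^k\to W$ whose nonzero elements all have rank $k-1$. The graphs of the elements of $L$ form an equidistant family of size $q^{\dim L}$ in $\Fq^k\oplus W$. It is a sunflower exactly when the elements of $L$ have a common nonzero kernel vector. General bounds for spaces of constant rank, such as that of Gow~\cite{Gow}, grow with $\dim W$. For these families we obtain a smaller exponent, again independently of the ambient space.

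\begin{theorem}\label{thm:linear}
Let $k\ge4$, and let $q$ be sufficiently large in terms of $k$. Suppose that all nonzero elements of a linear space $L$ of linear maps $\Fq^k\to W$ have rank $k-1$, and that $\bigcap_{A\in L}\ker A=0$. Then
\[
 \dim L\le\fl{3k/2}-2 .
\]
\end{theorem}

\begin{remark}
The maps $x\mapsto v\wedge x$ from $\Fq^k$ to $\bigwedge^2\Fq^k$ form such a space of dimension $k$. Hence Theorem~\ref{thm:linear} is exact for $k=4$ and $k=5$. For these two values of $k$, the Pl\"ucker family shows that the exponent in Theorem~\ref{thm:structure} cannot be lowered.

We do not determine the order of $m_q(k)$ for $k\ge5$. Also, our proof gives no explicit constants, so the results improve on the earlier bounds only when $q$ is large in terms of $k$. There is no restriction on the characteristic.
\end{remark}

\noindent\textbf{Proof Overview and Paper Organization.}
We first move a constant proportion of the family into a space of bounded dimension and take Zariski closures. The intersection points on a general member then fill a variety of some dimension $a$, and all of them lie on a variety $Z$ of dimension $2a$. Counting degrees gives a smooth point of $Z$ on many members, and these members determine pairwise complementary subspaces of the tangent space. The main step compares these subspaces with the second fundamental form of $Z$, using Lemmas~\ref{lem:degenerate} and~\ref{lem:varying}. This gives Theorem~\ref{thm:structure}. A family that violates Theorem~\ref{thm:main} is then forced into a $(2k-1)$-dimensional space or onto a quadric, where a second moment estimate rules it out. Section~\ref{sec:prelim} contains the counting lemmas, Section~\ref{sec:structure} proves Theorem~\ref{thm:structure}, and Section~\ref{sec:main} proves Theorems~\ref{thm:main} and~\ref{thm:linear}.

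\section{Preliminaries}\label{sec:prelim}

Let $s\ge1$. If $M$ subspaces of dimension $s$ in $\Fq^d$ pairwise meet trivially, then
\begin{equation}\label{eq:packing}
 M\le\frac{q^d-1}{q^s-1}\le 2q^{d-s}.
\end{equation}
By duality, \eqref{eq:packing} also holds for $M$ subspaces of codimension $s$, any two of which span $\Fq^d$.

We use two classical estimates for the number of solutions of polynomial equations.

\begin{lemma}[Lang--Weil \cite{LW}]\label{lem:LW}
Let $X$ be a $d$-dimensional locally closed subset of an affine or projective space over $\Fq$, described by at most $b$ polynomials of degree at most $b$ in at most $b$ variables. Then $|X(\Fq)|=O_b(q^d)$. If $X$ is geometrically irreducible and $q$ is large in terms of $b$, then $|X(\Fq)|\ge q^d/2$.
\end{lemma}

\begin{lemma}[Warning \cite{Warning}]\label{lem:warning}
Any $s$ quadratic forms on $\Fq^a$ have at least $q^{a-2s}$ common zeros.
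\end{lemma}

The \emph{rank} and the \emph{radical} of a quadratic form $Q$ always mean those of its polar form $Q(x+y)-Q(x)-Q(y)$. We call $Q$ \emph{nondegenerate} if its radical is zero. The next two lemmas are standard character sum and second moment computations.

\begin{lemma}\label{lem:gauss}
Let $\cQ$ be an $h$-dimensional space of quadratic forms on $\Fq^n$ whose nonzero elements have rank at least $2a$. Then $\cQ$ has at most $q^{n-h}+q^{n-a}$ common zeros.
\end{lemma}

\begin{proof}
Let $\psi$ be a nontrivial additive character of $\Fq$. The number of common zeros is $q^{-h}\sum_{Q\in\cQ}\sum_x\psi(Q(x))$, and $Q=0$ contributes $q^{n-h}$. If $Q\ne0$ has radical $R$, then expanding the square gives $|\sum_x\psi(Q(x))|^2\le q^n|R|\le q^{2n-2a}$.
\end{proof}

\begin{lemma}\label{lem:moment}
Let $k\ge4$, and let $\cF$ be an equidistant family of $k$-dimensional subspaces whose union contains at most $S=q^{2k-1}+q^{k+1}$ vectors. Then $|\cF|\le4q^k$.
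\end{lemma}

\begin{proof}
Put $N=|\cF|$, and let $d(x)$ be the number of members containing a nonzero vector $x$. Then
\[
 \sum_x d(x)=N(q^k-1),\qquad \sum_x d(x)^2=N(q^k-1)+N(N-1)(q-1).
\]
The Cauchy--Schwarz inequality gives $N\big((q^k-1)^2-S(q-1)\big)\le Sq^k$. The lemma follows because $S\le2q^{2k-1}$ and
\[
 (q^k-1)^2-S(q-1)\ge q^{2k-1}-q^{k+2}\ge q^{2k-1}/2.\qedhere
\]
\end{proof}

In the next two lemmas, $T$ is a vector space of dimension $2a\ge2$ over $\Fq$, and $E_1,\dots,E_M$ are pairwise complementary $a$-dimensional subspaces of $T$.

\begin{lemma}\label{lem:degenerate}
A nonzero degenerate quadratic form $Q$ on $T$ vanishes on at most $q^{\fl{(a-1)/2}}+1$ of the subspaces $E_i$.
\end{lemma}

\begin{proof}
We may assume that $Q$ vanishes on every $E_i$ and that $M\ge2$. For $i\ne\ell$, the form $Q$ is given by a nonzero bilinear pairing between $E_i$ and $E_\ell$. Its radical is therefore $R=(R\cap E_i)\oplus(R\cap E_\ell)$, where both summands have the same dimension $r$, and $1\le r\le a-1$. Applying \eqref{eq:packing} in $R$ gives $M\le q^r+1$.

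On $T/R$, the form $Q$ induces a hyperbolic form of dimension $2(a-r)$, which has $(q^{a-r}-1)(q^{a-r-1}+1)$ nonzero zeros. The images of the $E_i$ are pairwise complementary subspaces of dimension $a-r$ consisting of zeros. Hence $M\le q^{a-r-1}+1$. Finally, $\min\{r,a-r-1\}\le\fl{(a-1)/2}$.
\end{proof}

\begin{lemma}\label{lem:varying}
Let $\cQ$ be a space of quadratic forms on $T$, and let $\cQ_1,\dots,\cQ_M$ be subspaces of codimension $s\ge1$ in $\cQ$. Suppose that the forms in $\cQ_i$ vanish on $E_i$, and that $\cQ_i+\cQ_\ell=\cQ$ for $i\neq\ell$. Then
\[
 M=O_a\big(q^{\fl{a/2}+s}\big).
\]
\end{lemma}

\begin{proof}
Since $M\le q^a+1$, we may assume that $a>2s$. Put $h=\dim\cQ$. For a nonzero $u\in T$, let $\mathcal D_u$ be the space of forms in $\cQ$ whose radical contains $u$.

Suppose first that $\dim\mathcal D_u>s$ for some $u\ne0$. An $(s+1)$-dimensional subspace of $\mathcal D_u$ meets every $\cQ_i$ nontrivially. Applying Lemma~\ref{lem:degenerate} to each of its $[s+1]$ points, we get $M\le[s+1](q^{\fl{(a-1)/2}}+1)$, as required.

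Now suppose that $\dim\mathcal D_u\le s$ for all nonzero $u\in T$. The Jacobian matrix of a basis of $\cQ$ has rank $h-\dim\mathcal D_u\ge h-s$ at each such $u$. The locus where $\cQ$ vanishes and the Jacobian matrix has rank at least $h-s$ has dimension at most $2a-h+s$. By Lemma~\ref{lem:LW}, the space $\cQ$ has $O_a(q^{2a-h+s})$ nonzero common zeros in $T$.

On the other hand, the restriction of $\cQ$ to $E_i$ is spanned by $s$ forms. By Lemma~\ref{lem:warning}, each $E_i$ contains at least $q^{a-2s}-1\ge q^{a-2s}/2$ nonzero common zeros. Thus $M=O_a(q^{a+3s-h})$. We also have $M\le2q^{h-s}$ by the dual form of \eqref{eq:packing}. The two exponents are integers with sum $a+2s$, so one of them is at most $\fl{a/2}+s$.
\end{proof}

The last lemma of this section bounds the ambient dimension. Its proof uses the general position argument of Lov\'asz~\cite{Lovasz} and an observation on sparse matrices of low rank that appears in the work of Gavinsky and Lovett~\cite{GL}.

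\begin{lemma}\label{lem:ambient}
Let $\cF$ be an equidistant family of $N$ subspaces of dimension $k$. There are a subspace $U$ of dimension $O_k(1)$ and a subfamily of size at least $N/(4k+4)$ for which the spaces $F\cap U$ have the same dimension and pairwise meet nontrivially.
\end{lemma}

\begin{proof}
Put $\eta=4^{-k}/8$ and $\varepsilon=\eta/(k+1)^2$. Call an ordered pair $(F,F')$ of members \emph{bad} for $U$ if $F\cap F'\cap U=0$. Choose $F,F_1,F_2,\dots$ independently and uniformly from $\cF$, and put $U_i=F_1+\dots+F_i$. If $(F,F_{i+1})$ is bad for $U_i$, then $\dim(F\cap U_{i+1})>\dim(F\cap U_i)$. This can happen for at most $k$ values of $i$, so for some $i\le k/\varepsilon$ it has probability at most $\varepsilon$. Hence there is a subspace $U$ of dimension at most $k^2/\varepsilon$ with at most $\varepsilon N^2$ bad pairs.

Keep the $N_1\ge N/(k+1)$ members for which $\dim(F\cap U)$ takes its most frequent value $j$. At most $\eta N_1^2$ of their pairs are bad, and in particular $j\ge1$. Over the algebraic closure of $\Fq$, choose a linear map from $U$ to a $2j$-dimensional space that is injective on every sum $(F\cap U)+(F'\cap U)$. Let $w_F$ be the exterior product of the images of a basis of $F\cap U$. The matrix $(w_F\wedge w_{F'})$ has rank at most $\binom{2j}{j}\le4^k$, and its nonzero entries are exactly the bad pairs.

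At least $N_1/2$ rows have at most $2\eta N_1$ nonzero entries. These rows are spanned by at most $4^k$ of them, so their nonzero entries lie in at most $2\eta4^kN_1=N_1/4$ columns. The members that index one of these rows but none of these columns form the required subfamily.
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

Fix $k\ge4$ and put
\[
 e=\fl{3k/2}-2=k-1+\fl{(k-2)/2}.
\]
All three theorems are proved by contradiction. In each case we obtain a sequence of equidistant families $\cF_\nu$ of $k$-dimensional subspaces over fields $\mathbb F_{q_\nu}$, none of them a sunflower, such that $|\cF_\nu|/q_\nu^{e}\to\infty$. This section describes the structure of any such sequence. Note that $q_\nu\to\infty$ by Theorem~\ref{thm:ER}.

We use the standard ultraproduct transfer between algebraic geometry and varieties of bounded complexity; see \cite[Appendix~A]{BGT}. Fix a nonprincipal ultrafilter on the indices $\nu$. Statements about the sequence are meant to hold on a set of indices in the ultrafilter, and $O,o,\Omega,\omega$ are understood along it. In particular, bounded integers may be treated as constants.

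Let $K$ be the ultraproduct of the fields $\mathbb F_{q_\nu}$. It is infinite and perfect. A sequence of subspaces of a space of bounded dimension gives a subspace over $K$, and conversely. A variety over $K$ gives a sequence of varieties of bounded complexity with the same dimension, which are geometrically irreducible if it is. Its rational points are counted in the finite fields, so the lemmas of Section~\ref{sec:prelim} apply. All varieties are taken with their reduced structure.

We now drop the index $\nu$ and write $N=|\cF|=\omega(q^e)$.

\subsection{The variety of intersection points}

Every point $P$ lies in at most $[k]$ members of $\cF$. Indeed, some member avoids $P$, and the members through $P$ meet it in distinct points.

By Lemma~\ref{lem:ambient}, there are a subspace $U$ of bounded dimension and a subfamily of size $\Omega(N)$ for which the spaces $F\cap U$ have a common dimension $j\le k$ and pairwise meet nontrivially. Choose them with $\dim U$ as small as possible. Since $[k]=o(N)$, we have $j\ge2$. The spaces $F\cap U$ are therefore distinct and form an equidistant family. From now on, we write $\cF$ for this family and $V$ for $U$.

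In the Grassmannian of $j$-dimensional subspaces of $V$ over $K$, choose a minimal closed subset $Y$ containing $\Omega(N)$ members of $\cF$, and discard the members outside $Y$. Then $Y$ is irreducible, and
\begin{equation}\label{eq:general}
 \text{every proper closed subset of $Y$ contains $o(N)$ members of $\cF$.}
\end{equation}
In particular, the members of $\cF$ form a dense set of rational points of $Y$. Hence $Y$ is geometrically irreducible, and two general elements of $Y$ meet in exactly one point. Here \emph{general} means outside a suitable proper closed subset.

Let $X\subseteq Y\times Y\times\PP(V)$ be the closure of the graph of the rational map $(F,F')\mapsto F\cap F'$. Let $I$ be the image of $X$ under $(F,F',P)\mapsto(F,P)$, and let $Z$ be its image in $\PP(V)$. These varieties are closed and geometrically irreducible. For $F\in Y$, let $Z_F\subseteq Z\cap\PP(F)$ be the fibre of $I$ over $F$. Put
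\[
 a=\dim I-\dim Y.
\]

\begin{lemma}\label{lem:Z}
The variety $Z$ spans $V$, and we have $1\le a\le j-1$ and $\dim Z\le2a$. For general $F\in Y$, the variety $Z_F$ is geometrically irreducible of dimension $a$, and $F'\mapsto F\cap F'$ is a dominant rational map from $Y$ to $Z_F$.
\end{lemma}

\begin{proof}
All intersection points of $\cF$ lie on $Z$, so $Z$ spans $V$ by the minimality of $\dim U$.

The generic fibre of the first projection $X\to Y$ is birational to $Y$ over the function field $K(Y)$, so it is geometrically irreducible. Thus the fibre over a general $F$ is geometrically irreducible, and it is the closure of the graph of $F'\mapsto F\cap F'$. Its image in $\PP(V)$ is $Z_F$. This proves the assertions about $Z_F$, and also that $a\le j-1$.

Every fibre of $X\to I$ has dimension at least $\dim X-\dim I=\dim Y-a$. Since $X$ is symmetric in its first two coordinates, the fibre over $(F,P)$ embeds in the fibre of $I\to Z$ over $P$. Therefore
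\[
 \dim Z\le(\dim Y+a)-(\dim Y-a)=2a .
\]
Finally, $a\ge1$ because $Z$ is not a single point.
\end{proof}

\subsection{A point of large degree}

For a smooth point $P$ of $Z$ and $r\ge0$, let $\cK_r(P)\le V^*$ be the space of linear forms whose restriction to $Z$ vanishes to order at least $r$ at $P$. Since $Z$ spans $V$, these spaces are zero for large $r$ and general $P$. Hence there is a smooth dense open subset $Z^0\subseteq Z$ on which every $\dim\cK_r(P)$ is constant. The argument below remains valid if $Z^0$ is replaced by a smaller dense open subset.

For general $F\in\cF$, the smooth points of $Z_F$ that lie in $Z^0$ form a dense open subset of $Z_F$. By Lemma~\ref{lem:LW}, this subset has at least $q^a/2$ rational points, while $Z$ has $O(q^{2a})$ rational points. By \eqref{eq:general} and averaging, there are a rational point $P\in Z^0$ and members $F_1,\dots,F_M$ of $\cF$, with
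\[
 M=\Omega(N/q^a),
\]
such that $P$ is a smooth point of every $Z_{F_i}$. Put $c=j-1-a$. Since $N=\omega(q^e)$ and $a+c\le k-1$, we have
\begin{equation}\label{eq:M}
 M=\omega\big(q^{\fl{(a-1)/2}}\big),\qquad\text{and}\qquad
 M=\omega\big(q^{\fl{a/2}+c}\big)\ \text{ if } c\ge1 .
\end{equation}

Let $\widehat T\le V$ and $\widehat E_i\le F_i$ be the embedded tangent spaces at $P$ of $Z$ and $Z_{F_i}$, and put $T=\widehat T/P$ and $E_i=\widehat E_i/P$. For $i\ne\ell$ we have $F_i\cap F_\ell=P$, and so $E_i\cap E_\ell=0$. By Lemma~\ref{lem:Z}, it follows that $\dim T=2a$ and that the $E_i$ are pairwise complementary in $T$.

Write $\cK_r=\cK_r(P)$, so that $\cK_2$ is the annihilator of $\widehat T$. Define
\[
 \cL_i=\{\xi\in\cK_2:\xi(F_i)=0\}.
\]
From $\widehat T=\widehat E_i+\widehat E_\ell$ we obtain $F_i\cap\widehat T=\widehat E_i$. Thus $\dim(F_i+\widehat T)=2a+1+c$, while $\dim(F_i+F_\ell)=2a+1+2c$. It follows that $(F_i+\widehat T)\cap(F_\ell+\widehat T)=\widehat T$. Taking annihilators, we get
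\begin{equation}\label{eq:L}
 \dim(\cK_2/\cL_i)=c,\qquad \cL_i+\cL_\ell=\cK_2\quad(i\ne\ell).
\end{equation}

Fix a linear form $\zeta$ that is nonzero on $P$. Sending $\xi\in\cK_r$ to the term of degree $r$ of the function $\xi/\zeta$ on $Z$ at $P$ identifies
\[
 \cA_r=\cK_r/\cK_{r+1}
\]
with a space of forms of degree $r$ on $T$. If $\xi\in\cK_r$ vanishes on $F_i$, then it vanishes on $Z_{F_i}$, which is smooth at $P$. Hence its class in $\cA_r$ vanishes on $E_i$. The space $\cQ=\cA_2$ is the second fundamental form of $Z$ at $P$. Put $h=\dim\cQ$.

\begin{lemma}\label{lem:second}
Every nonzero form in $\cQ$ is nondegenerate. Moreover, $h\le\fl{a/2}$ and $M=O(q^{a-h})$.
\end{lemma}

\begin{proof}
Let $\cQ_i$ be the image of $\cL_i$ in $\cQ$. Its elements vanish on $E_i$. By \eqref{eq:L}, it has codimension at most $c$, and $\cQ_i+\cQ_\ell=\cQ$ for $i\ne\ell$. For $1\le s\le c$, Lemma~\ref{lem:varying} shows that $O(q^{\fl{a/2}+s})$ of the $\cQ_i$ have codimension $s$. By \eqref{eq:M}, this is $o(M)$. Hence $\cQ_i=\cQ$ for all but $o(M)$ indices, and $\cQ$ vanishes on the corresponding $E_i$.

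Lemma~\ref{lem:degenerate} and \eqref{eq:M} now give the first assertion. By Lemma~\ref{lem:gauss},
\[
 (1-o(1))M(q^a-1)\le q^{2a-h}+q^a .
\]
Since $M=\omega(1)$, this gives $M=O(q^{a-h})$. Comparing with \eqref{eq:M}, we find $a-h>\fl{(a-1)/2}$, that is, $h\le\fl{a/2}$.
\end{proof}

We next consider the terms of higher order. The first part of the following proof is a version, valid in every characteristic, of the classical fact that derivatives of a fundamental form belong to the preceding ones; see~\cite{GH}.

\begin{lemma}\label{lem:higher}
Suppose that $\cK_3\ne0$, and let $r\ge3$ be least with $\cA_r\ne0$. Then every $G\in\cA_r$ satisfies $G(y+t)=G(y)+G(t)$. Consequently, a nonzero element of $\cA_r$ vanishes on at most one $E_i$.
\end{lemma}

\begin{proof}
Write $G(y+t)=\sum_{d=0}^rG_d(y,t)$, where $G_d$ is homogeneous of degree $d$ in $y$. We first show that
\begin{equation}\label{eq:derivative}
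 G_d(\,\cdot\,,u)\in\cA_d\qquad\text{for all }u\in T.
\end{equation}
Choose local parameters $t=(t_1,\dots,t_{2a})$ at $P$. Let $x(t)$ be the resulting formal parametrization of $Z$, normalized by $\zeta(x(t))=1$. Requiring a linear form, evaluated at $x(t+y)$, to have no terms of degree less than $r$ in $y$ gives a linear system over $K[[t]]$. Its rank at $t=0$ equals its generic rank, because $P\in Z^0$. Hence a representative of $G$ in $\cK_r$ extends to a solution $\sum_\alpha t^\alpha\xi_\alpha$ with $\xi_\alpha\in V^*$. Thus
\[
 \sum_\alpha t^\alpha\,\xi_\alpha(x(t+y))=G(y)+(\text{terms of total degree greater than }r).
\]
Replace $y$ by $y-t$ and compare the coefficients of $t^\alpha$. We find that $\xi_\alpha(x(y))$ equals the coefficient of $t^\alpha$ in $G(y-t)$, up to terms of degree greater than $r-|\alpha|$. That coefficient therefore belongs to $\cA_{r-|\alpha|}$, which proves \eqref{eq:derivative}.

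By \eqref{eq:derivative} and the choice of $r$, we have $G_d=0$ for $3\le d\le r-1$. Also, $G_d(y,t)=G_{r-d}(t,y)$. If $r\ge5$, these two facts give $G_d=0$ for all $1\le d\le r-1$, as required.

If $r=4$, they give $G_1=G_3=0$, so all partial derivatives of $G$ vanish. Hence either $G=0$, or the characteristic is $2$ and $G$ is a polynomial in the squares of the variables. In both cases the polar form of $G_2(\,\cdot\,,u)\in\cQ$ is zero. Thus $G_2=0$ by Lemma~\ref{lem:second}.

If $r=3$, then $u\mapsto G_2(\,\cdot\,,u)$ is a linear map $T\to\cQ$. Since $h<2a$, its kernel contains some $u_0\ne0$. The polar form of $G_2(\,\cdot\,,u)$ is $\tau(\,\cdot\,,\,\cdot\,,u)$, where $\tau$ is the symmetric trilinear form obtained by polarizing $G$. Therefore $u_0$ lies in the radical of every $G_2(\,\cdot\,,u)$. Lemma~\ref{lem:second} gives $G_2=0$, and hence $G_1=0$.

The last assertion follows because any two of the $E_i$ span $T$.
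\end{proof}

\subsection{Finishing the proof}

\begin{lemma}\label{lem:finish}
We have $\cK_3=0$ and $c=0$.
\end{lemma}

\begin{proof}
Take $r$ as in Lemma~\ref{lem:higher} if $\cK_3\ne0$, and take $r=3$ otherwise. In both cases $\cK_3=\cK_r$. Put $\cN=\cK_2/\cK_{r+1}$, so that $\cA_r\le\cN$ and $\dim\cN=h+\dim\cA_r$. Let $\cN_i$ be the image of $\cL_i$ in $\cN$. By \eqref{eq:L}, it has codimension at most $c$, and any two of the $\cN_i$ span $\cN$. The elements of $\cA_r\cap\cN_i$ vanish on $E_i$. Thus, by Lemma~\ref{lem:higher}, a nonzero element of $\cA_r$ lies in at most one $\cN_i$.

For $1\le s\le c$, let $M_s$ be the number of indices for which $\cN_i$ has codimension $s$. If $\dim\cA_r>s$, then a fixed $(s+1)$-dimensional subspace of $\cA_r$ meets each such $\cN_i$ nontrivially, so $M_s\le[s+1]$. Otherwise $\dim\cN\le h+s$, and the dual form of \eqref{eq:packing} gives $M_s\le2q^h$. Since $h\le\fl{a/2}$, both bounds are $o(M)$ by \eqref{eq:M}.

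Hence $\cN_i=\cN$ for at least two indices. This forces $\cA_r=0$, and so $\cK_3=0$. Then $\cL_i=\cK_2$ for these indices, and $c=0$ by \eqref{eq:L}.
\end{proof}

Since $c=0$, the variety $I$ has the same dimension as the irreducible variety $\{(F,P):F\in Y,\ P\le F\}$, so the two are equal. Also, $\dim V=\dim\widehat T+\dim\cK_2=2a+1+h$, which shows that $h$ does not depend on the choice of $P$. We collect our conclusions.

\begin{corollary}\label{cor:structure}
The members of $\cF$ have dimension $a+1\le k$, and $Z_F=\PP(F)$ for all $F\in Y$. We have
\[
 \dim V=2a+1+h,\qquad h\le\fl{a/2},\qquad N=O(q^{2a-h}).
\]
Moreover, every dense open subset of $Z$ contains a smooth rational point $P$ with the following property. There is an $h$-dimensional space of quadratic forms on the $(2a+1)$-dimensional embedded tangent space at $P$ whose nonzero elements have rank $2a$, and which vanishes on $\Omega(N/q^a)$ members of $\cF$ through $P$.
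\end{corollary}

Suppose now that Theorem~\ref{thm:structure} is false. For each $\nu$, choose a family for which it fails with $C'_k=\nu$. By Corollary~\ref{cor:structure}, there are $\Omega(N)$ members whose pairwise intersections lie in a space of dimension
\[
 2a+1+h\le 2k-1+\frac{k-1}{2}=\frac{5k-3}{2}.
\]
This contradicts the choice of the families and proves Theorem~\ref{thm:structure}.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:linear}}\label{sec:main}

\subsection{Arbitrary families}

Suppose that Theorem~\ref{thm:main} is false. Then there is a sequence of equidistant families, none of them a sunflower, with $N=\omega(q^{2k-4})$. As $2k-4\ge e$, Corollary~\ref{cor:structure} applies and gives $2a-h>2k-4$. Hence
\[
 a=k-1\ge3,\qquad h\le1,\qquad N/q^a=\omega(q^{a-2}).
\]
Since $k\le 2k-4$, it suffices to show that $N=O(q^k)$. If $h=0$, then $\dim V=2k-1$, and this follows from Lemma~\ref{lem:moment}. So assume that $h=1$ and $\dim V=2k$. We shall find a quadric containing almost all members of $\cF$.

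Choose a point $P_2$ as in Corollary~\ref{cor:structure}. Its embedded tangent space is a hyperplane $H_2$ of $V$. Since $Z$ spans $V$, we can choose a second such point $P_1\not\le H_2$, with tangent hyperplane $H_1$. For $i=1,2$, there are a quadratic form $Q_i$ of rank $2a$ on $H_i$ and a set $\cF_i$ of $\omega(q^{a-2})$ members through $P_i$ on which $Q_i$ vanishes.

\begin{lemma}\label{lem:section}
If $F\in\cF$ and $F\not\le H_i$, then $Q_i$ vanishes on $F\cap H_i$.
\end{lemma}

\begin{proof}
Every member of $\cF$ lies on $Z$, so every member through $P_i$ lies in $H_i$. Thus $P_i\not\le F$, and the members of $\cF_i$ meet $F$ in distinct points. These are $\omega(q^{a-2})$ points of the $a$-dimensional space $F\cap H_i$ on which $Q_i$ vanishes. A nonzero quadratic form on this space vanishes on only $O(q^{a-2})$ points.
\end{proof}

\begin{lemma}\label{lem:glue}
The restrictions of $Q_1$ and $Q_2$ to $H_1\cap H_2$ are nonzero and proportional.
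\end{lemma}

\begin{proof}
Both restrictions have rank at least $2a-2\ge4$, so they are nonzero and absolutely irreducible. If they are not proportional, then by Lemma~\ref{lem:LW} they have $O(q^{2a-2})$ common zeros in the $2a$-dimensional space $H_1\cap H_2$. However, since $P_1\not\le H_2$, the spaces $F\cap H_2$ with $F\in\cF_1$ have dimension $a$ and pairwise meet trivially. Both forms vanish on them, by the choice of $\cF_1$ and Lemma~\ref{lem:section}. This gives $\omega(q^{2a-2})$ common zeros, a contradiction.
\end{proof}

After rescaling $Q_2$, we may therefore choose a quadratic form $Q$ on $V$ that restricts to $Q_i$ on $H_i$ for $i=1,2$. Let $\lambda_i$ be a linear form with kernel $H_i$.

The forms $\lambda_1$ and $\lambda_2$ are linearly independent on a general $F\in Y$. Otherwise $\lambda_1/\lambda_2$ would be constant on each general $F$. Two general elements of $Y$ meet outside $H_2$, so this constant would not depend on $F$, and $Z$ would lie in a hyperplane.

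By Lemma~\ref{lem:section}, for a general $F\in\cF$ the form $Q$ vanishes on the two distinct hyperplanes $F\cap H_1$ and $F\cap H_2$ of $F$. Hence there is a scalar $\mu_F$ such that
\[
 Q=\mu_F\lambda_1\lambda_2\quad\text{on }F .
\]
Fix a general $F_0\in\cF$. By Lemma~\ref{lem:Z} and \eqref{eq:general}, all but $o(N)$ members $F$ are general and meet $F_0$ outside $H_1\cup H_2$. Evaluating at the common point gives $\mu_F=\mu_{F_0}$.

Thus $Q-\mu_{F_0}\lambda_1\lambda_2$ vanishes on $\Omega(N)$ members. Its rank is at least $2a$, since its restriction to $H_1$ is $Q_1$. By Lemma~\ref{lem:gauss}, it has at most $q^{2k-1}+q^{k+1}$ zeros in $V$. Lemma~\ref{lem:moment} now gives $N=O(q^k)$, which is the desired contradiction. Together with the lower bound in Theorem~\ref{thm:ER}, this proves Theorem~\ref{thm:main}.

\subsection{Linear families}

Suppose that Theorem~\ref{thm:linear} fails for a sequence of spaces $L$ with $q\to\infty$. Put $D=\dim L$, so that $D\ge e+1\ge k+1$. The graphs of the elements of $L$ form an equidistant family of size $N=q^D=\omega(q^e)$ that is not a sunflower. By Theorem~\ref{thm:ER}, $D$ is bounded. Replacing $W$ by the span of the images of the elements of $L$, we may assume that $\dim W$ is bounded too.

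Apply Section~\ref{sec:structure} to this family. Let $F_0$ be a general member of the resulting family $\cF$. It is the graph of the restriction of some $A_0\in L$ to a subspace $S\le\Fq^k$ of dimension $a+1$. The member of $\cF$ that comes from $A\ne A_0$ meets $F_0$ in the point lying over $\ker(A-A_0)$.

For $v\in S$, put $L_v=\{A\in L:Av=0\}$, and let $\rho$ be the largest codimension of $L_v$ in $L$. The points of $\PP(S)$ where the codimension is smaller than $\rho$ form a proper closed subset. Since $Z_{F_0}=\PP(F_0)$, Lemma~\ref{lem:Z} and \eqref{eq:general} show that only $o(N)$ members of $\cF$ meet $F_0$ over this subset. Each of the $O(q^a)$ remaining points accounts for at most $q^{D-\rho}$ members. Hence $q^D=O(q^{a+D-\rho})$, and so $\rho\le a$.

Thus $\dim L_v\ge D-a$ for every $v\in S$. The spaces $L_v$ belonging to distinct points of $S$ meet trivially, because nonzero elements of $L$ have one-dimensional kernels. Since $a\ge1$ and $D\ge a+2$, we obtain
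\[
 q^D-1\ge[a+1]\,(q^{D-a}-1)\ge(q^a+q^{a-1})(q^{D-a}-1)=q^D+q^{D-1}-q^a-q^{a-1}>q^D .
\]
This contradiction proves Theorem~\ref{thm:linear}.

\end{document}
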